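\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of the recovery of separable Lorentzian geometry]{A Short Proof of the Recovery of Separable Lorentzian Geometry from the Hyperbolic Dirichlet-to-Neumann Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Jiang, Liu and Tao proved that, in spatial dimensions \(n\geq3\), the finite-time Dirichlet-to-Neumann map of \(c^{-2}\partial_t^2-\Delta_g\) determines the metric \(-c^2\dd t^2+g\), provided \(c=a(x)b(t)\) and waves have time to reach every point and return.
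We give a short proof under the same hypotheses.
An explicit boundary layer yields \(b\).
A second time variable, tied to the first by the equation of a string, converts the measured map into that of a stationary equation.
Conservation of energy for sources even in time then produces a unitary operator between two models with equal data, and this operator is composition with an isometry.
Apart from textbook material, the only input is Tataru's unique continuation theorem.
\end{abstract}

\maketitle

\section{Introduction and main result}

The second-order part of a wave operator defines a Lorentzian metric.
This paper concerns the determination of that metric by boundary measurements of finite duration.
Throughout, \((M,g)\) is a compact connected Riemannian manifold with nonempty boundary, \(\nu\) is its outward unit normal, and all manifolds and coefficients are \(C^\infty\).
Fix \(T>0\) and a positive function \(c\) on \(M\times[0,T]\).
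Write \(\mathcal D_T\) for the space of smooth functions on \(\partial M\times[0,T]\) that vanish near \(t=0\).
Each \(f\in\mathcal D_T\) generates a wave \(u=u^f\) through
\begin{equation}
\begin{cases}
Lu:=c^{-2}\partial_t^2u-\Delta_gu=0&\text{in }M\times(0,T),\\
u=\partial_tu=0&\text{at }t=0,\\
u=f&\text{on }\partial M\times(0,T).
\end{cases}
\label{eq:forward}
\end{equation}
The measurements and the metric to be found are
\[
\Lambda_{g,c}^Tf=\partial_\nu u^f|_{\partial M\times(0,T)},
\qquad
\mathbf G_{g,c}=-c(x,t)^2\dd t^2+g(x).
\]
Pulling \((g,c)\) back by a diffeomorphism of \(M\) that fixes the boundary does not alter \(\Lambda_{g,c}^T\), so this ambiguity cannot be removed.

The speed is called \emph{separable} if
\begin{equation}
c(x,t)=a(x)b(t),\qquad a>0,\quad b>0,\quad b(0)=1.
\label{eq:separable}
\end{equation}
In that case waves travel with unit speed in the metric \(h\) when time is measured by \(B\), where
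\[
h=a^{-2}g,\qquad B(t)=\int_0^tb(t')\,\dd t'.
\]

\subsection{Main theorem}

The depth of the manifold is measured by
\[
\rad(h)=\max_{x\in M}\dist_h(x,\partial M).
\]
The following statement is Theorem~1.1 of Chen, Jiang, Liu and Tao \cite{CJLT}.

\begin{theorem}
\label{thm:main}
Consider two manifolds \((M_j,g_j)\), \(j=1,2\), as above, of dimension \(n\geq3\), with separable speeds \(c_j=a_jb_j\) on \(M_j\times[0,T]\).
Suppose that a diffeomorphism \(\varphi:\partial M_1\to\partial M_2\) matches their data, in the sense that
\begin{equation}
\Lambda_{g_1,c_1}^T=P_\varphi^{-1}\Lambda_{g_2,c_2}^TP_\varphi,
\qquad
(P_\varphi f)(y,t)=f(\varphi^{-1}(y),t),
\label{eq:data}
\end{equation}
and that
\begin{equation}
\int_0^Tb_j(t)\,\dd t>2\rad(a_j^{-2}g_j),\qquad j=1,2.
\label{eq:visibility}
\end{equation}
Then there is a diffeomorphism \(\Phi:M_1\to M_2\), equal to \(\varphi\) on \(\partial M_1\), for which
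\[
\Phi^*g_2=g_1,\qquad c_2(\Phi(x),t)=c_1(x,t)\quad\text{on }M_1\times[0,T].
\]
In other words, \((\Phi\times\operatorname{Id})^*\mathbf G_{g_2,c_2}=\mathbf G_{g_1,c_1}\).
\end{theorem}

Our contribution is the proof.
It uses no result of \cite{CJLT} and no uniqueness or reconstruction theorem for an inverse problem.
The facts about wave equations that it quotes are well-posedness, finite propagation and Tataru's theorem.
They are stated in Subsection~\ref{subsec:facts}, and all three are also used in \cite{CJLT}.

\subsection{Motivation and related results}

General smooth Lorentzian metrics are not determined by the Dirichlet-to-Neumann map \cite{OS}.
Uniqueness is known under analyticity in time \cite{Eskin} and when one of the two metrics is close to the Minkowski metric \cite{ORS}.
Theorem~\ref{thm:main} requires neither assumption, and the proof in \cite{CJLT} is the only one we know.
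We keep its plan, which is to find \(b\), pass to a stationary equation, and solve the stationary problem.
Each of the three stages becomes shorter.

To find \(b\), the proof in \cite{CJLT} factorizes \(L\) microlocally and builds a Poisson parametrix.
We obtain the same boundary symbol from one explicit approximate solution.
Such oscillating test data are familiar from elliptic boundary determination, see for instance \cite{Brown}.
The error is controlled by the standard multiplier estimate for the normal derivative \cite{LLT}.

To reach a stationary equation, \cite{CJLT} changes the time variable, applies a scalar gauge, solves a Goursat problem and inverts a Volterra operator.
We replace all of this by one more use of well-posedness, on an interval (Proposition~\ref{prop:two-times}).
The device belongs to the method of transmutations \cite{Hersh}.
A wave equation in two time variables also underlies Blagoveshchenskii's identity \cite{Blag}.

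The stationary problem is classically solved by the boundary control method \cite{BK,Bel97,KKL}.
The version in \cite{CJLT} matches boundary distance functions by measure-theoretic arguments, quotes the reconstruction of a manifold from those functions \cite{KKL04}, and recovers the weight separately.
Our version is complete and combines three known ideas.
Inner products of waves come from the energy flux, as in \cite{KKLM,KKL04}.
Points come from the algebra generated by distance functions, as in the work of Belishev and Demchenko \cite{Bel09,BD}.
Smoothness and the metric come from an operator intertwining two Laplacians, as in the work of Arendt, Biegert and ter Elst \cite{ABE}.
What joins them is the use of sources that are even in time.
Translating such sources gives the intertwining relation directly, much as translation is used to continue boundary data in time \cite{KL}.
As a result, neither distance coordinates nor null sets of distance functions are needed.

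\subsection{Organization of the paper}

Section~\ref{sec:reduction} determines \(b\) and the stationary response.
Section~\ref{sec:stationary} determines \(h\) and a measure from that response.
Section~\ref{sec:completion} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:scope} comments on its hypotheses.

\section{Recovery of the temporal factor and of the stationary response}
\label{sec:reduction}

We identify \(\partial M_1\) with \(\partial M_2\) by \(\varphi\) and call the common boundary \(Y\).
Then \eqref{eq:data} says that the two Dirichlet-to-Neumann maps are equal.
When only one model is involved, we drop the index \(j\) and write \(\Lambda=\Lambda_{g,c}^T\).
Functions are real valued, except in Lemma~\ref{lem:boundary}, where \(\Lambda\) is extended complex linearly.

\subsection{Functional setting and standard facts}
\label{subsec:facts}

Put \(A=-a^2\Delta_g\), so that the equation in \eqref{eq:forward} reads \(u_{tt}+b^2Au=0\).
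The associated \emph{stationary equation} is
\begin{equation}
z_{ss}+Az=0.
\label{eq:stationary}
\end{equation}
In the following facts, \(\Gamma\) is a nonempty open subset of \(\partial M\).
The first two hold in every dimension, including when \(M\) is an interval.

\begin{enumerate}
\item[(F1)] \emph{Well-posedness} \cite[Section~24.1]{Hor}.
For \(f\in\mathcal D_T\), problem \eqref{eq:forward} has exactly one solution in \(C^\infty(M\times[0,T])\), and it vanishes on every initial time interval on which \(f\) does.
On data vanishing on a fixed initial interval, the linear map \(f\mapsto u^f\) is continuous in the \(C^\infty\) topologies.
Hence, if such data depend smoothly on parameters, the solution is jointly smooth in all variables.

\item[(F2)] \emph{Finite propagation} \cite[Chapter~2]{KKL}.
Let \(z\) be a smooth solution of \eqref{eq:stationary} that vanishes for \(s\leq s_0\) and whose boundary value is supported in \(\Gamma\times[s_0,\infty)\).
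Then \(z(x,s)=0\) whenever \(\dist_h(x,\Gamma)\geq s-s_0\).

\item[(F3)] \emph{Unique continuation} \cite{Tataru}, \cite[Theorem~3.16]{KKL}.
Let \(v\in C^\infty(M\times\mathbb R)\) solve \eqref{eq:stationary}, with \(v=\partial_\nu v=0\) on \(\Gamma\times(-r,r)\).
Then \(v(x,0)=0\) whenever \(\dist_h(x,\Gamma)<r\).
\end{enumerate}
Here \(-A=\varrho^{-1}\operatorname{div}_h(\varrho\nabla_h\,\cdot\,)\) with \(\varrho=a^{n-2}\).
For (F3) stated for such weighted Laplacians, see also \cite[Section~3.1]{BKLS}.

For \(f\in C_c^\infty(Y\times\mathbb R)\), let \(z^f\) be the solution of \eqref{eq:stationary} on \(M\times\mathbb R\) that has boundary value \(f\) and vanishes for large negative \(s\).
The \emph{stationary response} is
\[
\mathcal Nf=\partial_\nu z^f|_{Y\times\mathbb R}.
\]

\subsection{Boundary layers and recovery of the temporal factor}

Write \(Q=M\times(0,T)\) and \(\Sigma=Y\times(0,T)\).
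We recall the multiplier estimate of \cite{LLT}, with its proof.

\begin{lemma}
\label{lem:rellich}
If \(w\in C^\infty(M\times[0,T])\) vanishes on \(\Sigma\) and near \(t=0\), then
\[
\|\partial_\nu w\|_{L^2(\Sigma)}\leq C\|Lw\|_{L^2(Q)},
\]
with \(C\) independent of \(w\).
\end{lemma}

\begin{proof}
We may take \(w\) real.
Multiplying \(Lw\) by \(w_t\) and applying Gronwall's inequality gives
\[
E:=\sup_{0\leq t\leq T}\int_M\bigl(w_t^2+|\nabla w|_g^2\bigr)\,\dd V_g\leq C\|Lw\|_{L^2(Q)}^2.
\]
Next multiply \(Lw\) by \(Xw\), where \(X\) is a vector field on \(M\) equal to \(\nu\) on \(Y\), and integrate by parts.
Since \(w_t=0\) and \(\nabla w=(\partial_\nu w)\nu\) on \(\Sigma\), we obtain
\[
\int_Q(Lw)(Xw)=-\int_\Sigma(\partial_\nu w)^2+\frac12\int_\Sigma|\nabla w|_g^2+O(E)
=-\frac12\int_\Sigma(\partial_\nu w)^2+O(E).
\]
The left side is \(O(\|Lw\|_{L^2(Q)}E^{1/2})\), and the estimate follows.
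\end{proof}

\begin{lemma}
\label{lem:boundary}
If \eqref{eq:data} holds, then \(g_1\) and \(g_2\) induce the same metric on \(Y\), \(a_1=a_2\) on \(Y\), and \(b_1=b_2\).
\end{lemma}

\begin{proof}
Consider one model, with induced metric \(g_Y\).
Take a real \(\theta\in C^\infty(Y)\), a number \(\omega\in\mathbb R\), and \(\chi\in C_c^\infty(\Sigma)\) such that
\[
\kappa^2:=|\dd\theta|_{g_Y}^2-\omega^2c^{-2}>0\quad\text{on }\operatorname{supp}\chi.
\]
With \(\kappa>0\) and \(\phi(y,t)=\theta(y)+\omega t\), we claim that
\begin{equation}
k^{-1}e^{-ik\phi}\Lambda(e^{ik\phi}\chi)\longrightarrow\kappa\chi
\quad\text{in }L^2(\Sigma)\text{ as }k\to\infty.
\label{eq:symbol}
\end{equation}
In boundary normal coordinates \((y,r)\) for \(g\), set
\[
v_k=\zeta(r)\chi(y,t)e^{k\Theta},\qquad\Theta=i\phi(y,t)-r\kappa(y,t),
\]
where \(\zeta\) is a cutoff supported in the collar and equal to one near \(r=0\).
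The coefficient of \(k^2e^{k\Theta}\) in \(Lv_k\) is \(\zeta\chi\bigl(c^{-2}\Theta_t^2-\langle\dd_x\Theta,\dd_x\Theta\rangle_g\bigr)\), with the complex bilinear pairing.
It vanishes at \(r=0\) by the choice of \(\kappa\).
Hence, with \(\kappa_0=\min_{\operatorname{supp}\chi}\kappa>0\),
\[
|Lv_k|\leq C(k^2r+k)e^{-\kappa_0kr},
\qquad
\|Lv_k\|_{L^2(Q)}\leq Ck^{1/2}.
\]
On \(\Sigma\) we have \(v_k=e^{ik\phi}\chi\) and \(\partial_\nu v_k=k\kappa e^{ik\phi}\chi\).
Lemma~\ref{lem:rellich}, applied to the difference between \(v_k\) and the exact solution with the same boundary value, shows that the error in \eqref{eq:symbol} is \(O(k^{-1/2})\).

Now fix \((y,t)\in\Sigma\) and a nonzero \(\eta\in T_y^*Y\), and choose \(\theta\) with \(\dd\theta(y)=\eta\).
For small \(\omega\), and \(\chi\) supported near \((y,t)\), the limit \eqref{eq:symbol} holds in both models.
Therefore
\[
|\eta|_{g_{1,Y}}^2-\omega^2c_1(y,t)^{-2}=|\eta|_{g_{2,Y}}^2-\omega^2c_2(y,t)^{-2}
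\]
for all small \(\omega\).
Thus \(g_{1,Y}=g_{2,Y}\) and \(a_1b_1=a_2b_2\) on \(\Sigma\).
Letting \(t\to0\) gives \(a_1=a_2\) on \(Y\), and then \(b_1=b_2\).
\end{proof}

\subsection{A second time variable and the stationary response}

Set \(R=B(T)/2\).
The operators \(\partial_t^2+b^2A\) and \(\partial_s^2+A\) commute.
A function annihilated by both satisfies \(V_{tt}=b^2V_{ss}\), an equation in which \(A\) does not appear.
We therefore impose this equation on the boundary data.

\begin{proposition}
\label{prop:two-times}
For each \(f\in C_c^\infty(Y\times(-R,R))\) there are sources \(F^s\in\mathcal D_T\), \(|s|\leq R\), depending only on \(f\) and \(b\), such that
\begin{equation}
(\mathcal Nf)(y,s)=\lim_{t\uparrow T}(\Lambda F^s)(y,t),\qquad y\in Y,\quad|s|\leq R.
\label{eq:transfer}
\end{equation}
\end{proposition}

\begin{proof}
Choose \(\varepsilon>0\) with \(f=0\) for \(s\leq-R+\varepsilon\).
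Regard \([0,T]\) as a string, \(s\in[-R,R]\) as time, and \(y\) as a parameter.
By (F1) there is a smooth function \(F(y,s,t)\), vanishing near \(s=-R\), with
\begin{equation}
b(t)^2F_{ss}=F_{tt},\qquad F|_{t=0}=0,\qquad F|_{t=T}=f.
\label{eq:string}
\end{equation}
The travel time along the string from \(T\) to \(t\) is \(2R-B(t)\).
By (F2), \(F=0\) wherever \(s+B(t)\leq R+\varepsilon\).
In particular, \(F=0\) if \(B(t)\leq\varepsilon\), and also if \(s\leq-R+\varepsilon\).

Thus \(F^s:=F(\cdot,s,\cdot)\) lies in \(\mathcal D_T\), and (F1) shows that
\[
V(x,s,t)=u^{F^s}(x,t)
\]
is smooth and vanishes in the same two regions.
Put
\[
Z=V_{ss}+AV=V_{ss}-b^{-2}V_{tt}.
\]
The first expression shows that \(Z_{tt}+b^2AZ=0\).
The second shows, by \eqref{eq:string}, that \(Z=0\) for \(x\in Y\).
Since \(Z\) also vanishes near \(t=0\), uniqueness gives \(Z=0\).

So \(V(\cdot,\cdot,T)\) solves \eqref{eq:stationary}, has boundary value \(f\), and vanishes near \(s=-R\).
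It therefore equals \(z^f\) for \(|s|\leq R\).
Taking normal derivatives gives \eqref{eq:transfer}.
\end{proof}

\section{Finite-time recovery of the travel-time metric and the measure}
\label{sec:stationary}

The operator \(A\) has principal symbol \(|\xi|_h^2\) and is formally symmetric with respect to the measure
\begin{equation}
\dd\mu=a^{-2}\,\dd V_g=a^{n-2}\,\dd V_h.
\label{eq:measure}
\end{equation}
This section shows that the stationary response determines both \(h\) and \(\mu\).
It is valid for \(n\geq2\).

\begin{proposition}
\label{prop:stationary}
Suppose that \(g_1\) and \(g_2\) induce the same measure \(\dd S\) on \(Y\), that \(R>\rad(h_j)\) for \(j=1,2\), and that
\begin{equation}
\mathcal N_1f=\mathcal N_2f\ \text{ on }Y\times(-R,R)
\qquad\text{for all }f\in C_c^\infty(Y\times(-R,R)).
\label{eq:equal-responses}
\end{equation}
Then some diffeomorphism \(\Phi:M_1\to M_2\), equal to the identity on \(Y\), satisfies \(\Phi^*h_2=h_1\) and \(\Phi^*\mu_2=\mu_1\).
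\end{proposition}

\subsection{Geometric preliminaries: nearest boundary points}

For \(y\in Y\), let \(\gamma_y\) be the unit-speed \(h\)-geodesic that leaves \(y\) in the inward normal direction, and put
\[
\tau_y(x)=\bigl(R-\dist_h(x,y)\bigr)_+.
\]

\begin{lemma}
\label{lem:nearest}
Let \(R>\rad(h)\) and \(x\in M\).
If the function \(y\mapsto\tau_y(x)\) attains its maximum \(R-r\) at \(y_0\), then \(r=\dist_h(x,Y)\) and \(x=\gamma_{y_0}(r)\).
In particular, the functions \(\tau_y\) separate the points of \(M\).
\end{lemma}

\begin{proof}
Since \(\dist_h(x,Y)<R\), the point \(y_0\) is a nearest boundary point to \(x\), at distance \(r\).
A shortest path from \(y_0\) to \(x\) meets \(Y\) only at \(y_0\), so it is a geodesic.
By the first variation formula it is normal to \(Y\).
\end{proof}

\subsection{Even sources and domains of influence}

Let \(\langle\cdot,\cdot\rangle\) be the inner product of \(H=L^2(M,\mu)\).
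Green's formula takes the form
\begin{equation}
\langle Au,v\rangle=\int_M\langle\nabla u,\nabla v\rangle_g\,\dd V_g-\int_Yv\,\partial_\nu u\,\dd S.
\label{eq:green}
\end{equation}
Let \(A_D\) be the self-adjoint Dirichlet realization of \(A\) in \(H\), and set
\[
K(s)=\cos\bigl(s\sqrt{A_D}\bigr),\qquad\mathscr S=\bigcap_{m\geq1}\operatorname{Dom}(A_D^m).
\]
By elliptic regularity, \(C_c^\infty(M^\circ)\subset\mathscr S\subset C^\infty(M)\).
For \(\psi\in\mathscr S\), the function \(K(s)\psi\) is a smooth solution of \eqref{eq:stationary} that is even in \(s\) and vanishes on \(Y\).

For a source \(f\in C_c^\infty(Y\times\mathbb R)\) that is \emph{even in \(s\)}, define
\[
Wf=\partial_sz^f(\cdot,0),
\qquad
f^\sigma(y,s)=\tfrac12\bigl(f(y,s+\sigma)+f(y,s-\sigma)\bigr).
\]
The source \(f^\sigma\) is again even.

\begin{lemma}
\label{lem:identities}
For every even source \(f\), every \(\psi\in\mathscr S\) and every \(\sigma\in\mathbb R\),
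\begin{align}
\|Wf\|^2&=\frac12\int_{\mathbb R}\int_Yf_s\,\mathcal Nf\,\dd S\,\dd s,
\label{eq:norm}\\
\langle Wf,1\rangle&=\int_{-\infty}^0\int_Y\mathcal Nf\,\dd S\,\dd s,
\label{eq:mean}\\
\langle Wf,\psi\rangle&=-\frac12\int_{\mathbb R}\int_Yf\,\partial_\nu\bigl(K(s)\psi\bigr)\,\dd S\,\dd s,
\label{eq:duality}\\
K(\sigma)Wf&=Wf^\sigma.
\label{eq:shift}
\end{align}
\end{lemma}

\begin{proof}
Write \(z=z^f\).
By \eqref{eq:green}, the energy \(\|w_s\|^2+\int_M|\nabla w|_g^2\,\dd V_g\) of a solution \(w\) of \eqref{eq:stationary} has derivative \(2\int_Yw_s\,\partial_\nu w\,\dd S\).
The solution \(w(s)=z(s)-z(-s)\) vanishes on \(Y\) because \(f\) is even, so its energy is constant.
At \(s=0\) this energy is \(4\|Wf\|^2\).
For large \(s\) we have \(w=z\), whose energy is then \(2\int_{\mathbb R}\int_Yf_s\,\mathcal Nf\,\dd S\,\dd s\).
This proves \eqref{eq:norm}.

For any smooth solution \(v\) of \eqref{eq:stationary}, formula \eqref{eq:green} also gives
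\[
\frac{\dd}{\dd s}\bigl(\langle z_s,v\rangle-\langle z,v_s\rangle\bigr)=\int_Y\bigl(v\,\mathcal Nf-f\,\partial_\nu v\bigr)\,\dd S.
\]
Integrate over \(s<0\).
The choice \(v=1\) gives \eqref{eq:mean}.
The choice \(v=K(s)\psi\) gives \eqref{eq:duality}, since \(v_s(0)=0\), \(v|_Y=0\), and \(f\,\partial_\nu v\) is even.

Finally, replace \(\psi\) by \(K(\sigma)\psi\) in \eqref{eq:duality} and use \(2K(s)K(\sigma)=K(s+\sigma)+K(s-\sigma)\).
This yields \(\langle K(\sigma)Wf,\psi\rangle=\langle Wf^\sigma,\psi\rangle\), and \(\mathscr S\) is dense in \(H\).
\end{proof}

For a nonempty open set \(\Gamma\subset Y\) and \(r>0\), let \(\mathcal E(\Gamma,r)\) be the space of even sources in \(C_c^\infty(\Gamma\times(-r,r))\), and put
\[
M(\Gamma,r)=\{x\in M:\dist_h(x,\Gamma)<r\}.
\]
The next lemma is the usual approximate controllability, adapted to even sources.

\begin{lemma}
\label{lem:density}
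The closure of \(W\mathcal E(\Gamma,r)\) in \(H\) is \(L^2(M(\Gamma,r))\), the subspace of functions vanishing almost everywhere outside \(M(\Gamma,r)\).
\end{lemma}

\begin{proof}
By (F2), \(W\mathcal E(\Gamma,r)\) is contained in this subspace.
It remains to show that any \(\psi\in H\) orthogonal to \(W\mathcal E(\Gamma,r)\) vanishes on \(M(\Gamma,r)\).
For \(0<\varepsilon<r\), take a nonnegative \(\rho_\varepsilon\in C_c^\infty(-\varepsilon,\varepsilon)\) of integral one, and set
\[
\psi_\varepsilon=\int\rho_\varepsilon(\sigma)K(\sigma)\psi\,\dd\sigma.
\]
Then \(\psi_\varepsilon\in\mathscr S\), because the cosine transform of \(\rho_\varepsilon\) decreases rapidly.
Also \(\psi_\varepsilon\to\psi\) in \(H\) as \(\varepsilon\to0\).

If \(f\in\mathcal E(\Gamma,r-\varepsilon)\) and \(|\sigma|<\varepsilon\), then \(f^\sigma\in\mathcal E(\Gamma,r)\).
So \eqref{eq:shift} gives \(\langle Wf,\psi_\varepsilon\rangle=0\).
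By \eqref{eq:duality}, the even function \(\partial_\nu(K(s)\psi_\varepsilon)\) vanishes on \(\Gamma\times(-r+\varepsilon,r-\varepsilon)\).
Now (F3) gives \(\psi_\varepsilon=0\) on \(M(\Gamma,r-\varepsilon)\).
Let \(\varepsilon\to0\).
\end{proof}

\subsection{Construction of the isometry}

\begin{proof}[Proof of Proposition~\ref{prop:stationary}]
\emph{Step 1: a unitary operator.}
By \eqref{eq:equal-responses} and \eqref{eq:norm}, \(\|W_1f\|=\|W_2f\|\) for all \(f\in\mathcal E(Y,R)\).
By Lemma~\ref{lem:density} and \(R>\rad(h_j)\), the space \(W_j\mathcal E(Y,R)\) is dense in \(H_j\).
Hence there is a unitary operator
\[
U:H_1\to H_2,\qquad UW_1f=W_2f\quad\text{for }f\in\mathcal E(Y,R).
\]
By \eqref{eq:mean}, \(\langle W_2f,U1\rangle=\langle W_1f,1\rangle=\langle W_2f,1\rangle\) for these \(f\).
Thus \(U1=1\).

Choose \(r\) with \(\max_j\rad(h_j)<r<R\).
If \(f\in\mathcal E(Y,r)\) and \(|\sigma|<R-r\), then \eqref{eq:shift} gives
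\[
UK_1(\sigma)W_1f=W_2f^\sigma=K_2(\sigma)UW_1f.
\]
Since \(W_1\mathcal E(Y,r)\) is dense, \(UK_1(\sigma)=K_2(\sigma)U\) for small \(\sigma\).
By the spectral theorem, \(2\sigma^{-2}(\psi-K(\sigma)\psi)\) converges as \(\sigma\to0\) exactly when \(\psi\in\operatorname{Dom}(A_D)\), and its limit is \(A_D\psi\).
Therefore
\begin{equation}
UA_{1,D}U^{-1}=A_{2,D},\qquad U\mathscr S_1=\mathscr S_2.
\label{eq:intertwining}
\end{equation}

\medskip
\noindent\emph{Step 2: the operator \(U\) comes from a homeomorphism.}
Identify bounded functions with multiplication operators, and let
\[
\mathfrak A=\{(p_1,p_2)\in C(M_1)\times C(M_2):Up_1U^{-1}=p_2\}.
\]
This is a closed unital subalgebra.
Its elements satisfy \(\|p_1\|_\infty=\|p_2\|_\infty\), since these are the operator norms.
So each of its two coordinate projections is injective and has closed image.

For \(0<r\leq R\), Lemma~\ref{lem:density} shows that \(U\) maps \(L^2(M_1(\Gamma,r))\) onto \(L^2(M_2(\Gamma,r))\).
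It therefore intertwines the orthogonal projections onto these subspaces:
\[
U\mathbf 1_{M_1(\Gamma,r)}U^{-1}=\mathbf 1_{M_2(\Gamma,r)}.
\]
Integrating over \(0<r<R\), we see that the two functions \((R-\dist_{h_j}(\cdot,\Gamma))_+\) form a pair in \(\mathfrak A\).
They converge uniformly to \(\tau_{j,y}\) as \(\Gamma\) shrinks to a point \(y\).
Hence \((\tau_{1,y},\tau_{2,y})\in\mathfrak A\) for all \(y\in Y\).

By Lemma~\ref{lem:nearest} and the Stone--Weierstrass theorem, both coordinate projections of \(\mathfrak A\) are onto.
Thus \(\mathfrak A\) is the graph of an algebra isomorphism \(C(M_2)\to C(M_1)\).
By the Gelfand--Kolmogorov theorem, every such isomorphism has the form \(p\mapsto p\circ\Phi\) for a homeomorphism \(\Phi:M_1\to M_2\).
Using \(U1=1\), we conclude that
\begin{equation}
U(p\circ\Phi)=p\quad\text{for }p\in C(M_2),
\qquad
\tau_{2,y}\circ\Phi=\tau_{1,y}\quad\text{for }y\in Y.
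\label{eq:composition}
\end{equation}

\medskip
\noindent\emph{Step 3: the homeomorphism is an isometry.}
Let \(x\in M_1\), and let \(y\) be a nearest boundary point, at distance \(r\).
Lemma~\ref{lem:nearest} and the second identity in \eqref{eq:composition} give
\[
x=\gamma_{1,y}(r),\qquad\Phi(x)=\gamma_{2,y}(r).
\]
So near \(Y\) the map \(\Phi\) is the identity in the boundary normal coordinates of \(h_1\) and \(h_2\).
In particular, it fixes \(Y\) and is a diffeomorphism between two collars.

For \(p\in C_c^\infty(M_2^\circ)\), equations \eqref{eq:intertwining} and \eqref{eq:composition} give
\[
p\circ\Phi=U^{-1}p\in\mathscr S_1\subset C^\infty(M_1),
\qquad
A_1(p\circ\Phi)=(A_2p)\circ\Phi.
\]
Taking for \(p\) cut-off coordinate functions shows that \(\Phi\) is smooth in the interior.
By symmetry, so is \(\Phi^{-1}\).
Thus \(\Phi\) is a diffeomorphism of \(M_1\) onto \(M_2\).
Comparing principal symbols in the second identity gives \(\Phi^*h_2=h_1\) in the interior, and hence everywhere.
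Finally, for \(p\in C(M_2)\),
\[
\int_{M_1}p\circ\Phi\,\dd\mu_1=\langle U(p\circ\Phi),U1\rangle=\int_{M_2}p\,\dd\mu_2,
\]
which means that \(\Phi^*\mu_2=\mu_1\).
\end{proof}

\section{Recovery of the Lorentzian metric}
\label{sec:completion}

It remains to separate \(a\) from \(g\).
This is the only place where \(n\geq3\) is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:boundary}, the two models have the same boundary measure and the same factor \(b\).
They therefore share the number \(R=B(T)/2\) and the sources \(F^s\) of Proposition~\ref{prop:two-times}.
Hence \eqref{eq:data} and \eqref{eq:transfer} imply \eqref{eq:equal-responses}.
Condition \eqref{eq:visibility} says that \(R>\rad(h_j)\) for \(j=1,2\).

Proposition~\ref{prop:stationary} now provides a diffeomorphism \(\Phi\) that extends \(\varphi\) and satisfies \(\Phi^*h_2=h_1\) and \(\Phi^*\mu_2=\mu_1\).
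By \eqref{eq:measure}, \((a_2\circ\Phi)^{n-2}=a_1^{n-2}\).
Since \(n\geq3\), this gives \(a_2\circ\Phi=a_1\).
Consequently
\[
\Phi^*g_2=(a_2\circ\Phi)^2\,\Phi^*h_2=g_1,
\qquad
c_2(\Phi(x),t)=a_1(x)b(t)=c_1(x,t).\qedhere
\]
\end{proof}

\section{Scope of the argument}
\label{sec:scope}

Examples in \cite[Theorem~1.3]{CJLT} show that Theorem~\ref{thm:main} fails for \(n=2\), and also when equality is allowed in \eqref{eq:visibility}.
The proof above gives two small complements.

\begin{remark}
It suffices to assume \eqref{eq:visibility} for \(j=1\).
Indeed, Section~\ref{sec:reduction} and Lemmas~\ref{lem:identities} and~\ref{lem:density} do not use that condition.
If \(\rad(h_1)<r<R\), then \(W_1\mathcal E(Y,r)\) is dense in \(W_1\mathcal E(Y,R)\).
By \eqref{eq:norm}, the same holds for \(W_2\).
Lemma~\ref{lem:density} then shows that the open set \(\{r<\dist_{h_2}(\cdot,Y)<R\}\) is empty.
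As \(M_2\) is connected, \(\rad(h_2)\leq r<R\).
\end{remark}

\begin{remark}
For \(n=2\) the argument still gives \(b_1=b_2\), \(a_1=a_2\) on \(Y\), and \(\Phi^*h_2=h_1\).
Hence \(\Phi^*g_2=\lambda^2g_1\) and \(c_2(\Phi(x),t)=\lambda(x)c_1(x,t)\), where \(\lambda=(a_2\circ\Phi)/a_1\) equals one on \(Y\).
So, under \eqref{eq:visibility}, the conformal change in \cite[Theorem~1.3(i)]{CJLT} is the only additional ambiguity in dimension two.
\end{remark}

\end{document}
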